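# A proof of like-charge attraction between two planar walls at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two equally charged parallel walls in $\mathbb R^3$, neutralized by point counterions in thermal equilibrium, attract each other when the coupling parameter $\Xi$ is large. In the usual reduced units the pressure at distance $d$ is $2/d-1$, as predicted by Moreira and Netz, plus a correction of exact order $d/\sqrt\Xi$, uniformly in the area of the walls. We also show that $\Xi\ge250$ suffices for attraction. Using the recently announced universal optimality of the triangular lattice, we confirm the coefficient of the correction predicted by Šamaj and Trizac and locate the equilibrium distance.

## 1 Introduction

A charged surface in water is surrounded by mobile ions of the opposite sign, called counterions. When these are multivalent, two surfaces of the same sign can attract. The standard model for this effect consists of two walls $z=0$ and $z=D$, each with uniform charge density $-\sigma e$, and a neutralizing gas of point charges $qe$ between them. The dielectric constant is the same everywhere. If $\ell_B$ is the Bjerrum length, the model depends on two numbers,
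$$\Xi=2\pi q^3\ell_B^2\sigma,\qquad d=2\pi q\ell_B\sigma D .$$
We call $P$ the pressure between the walls in units of $2\pi\ell_B\sigma^2k_BT$. Attraction means $P<0$.

We choose the unit of length so that there is one ion per unit area, and put $\Gamma=q^2\ell_B$. Then
$$\Xi=\pi\Gamma^2,\qquad d=\pi\Gamma D=\sqrt{\pi\Xi}\,D .$$
We impose periodic conditions along the walls. Let $\Lambda\subset\mathbb R^2$ be the triangular lattice of density one, whose spacing is $b=(2/\sqrt3)^{1/2}$. For an integer $L\ge2$, the torus $T=\mathbb R^2/L\Lambda$ has area $N=L^2$, and we place $N$ ions $r_i=(x_i,z_i)$ in $T\times[0,D]$. The periodic Coulomb potential is
$$G(x,z)=\frac{2\pi}{N}\Big(-|z|+\sum_{k\in L^{-1}\Lambda^*,\ k\ne0}\frac{e^{ik\cdot x-|k||z|}}{|k|}\Big),$$
where $\Lambda^*=\{k: k\cdot m\in2\pi\mathbb Z\text{ for all }m\in\Lambda\}$. It is extended by continuity to $z=0$, $x\notin L\Lambda$. The energy, the free energy per ion and the pressure are
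$$U=\sum_{i<j}G(r_i-r_j)+\frac{\pi ND}{2},\qquad f(D)=-\frac1N\log\Big(\frac1{N!}\int e^{-\Gamma U}\Big),\qquad P=-\frac{2f'(D)}{\pi\Gamma}.$$
The last term of $U$ is the sum of the ion–wall energy $\pi ND$ and the wall–wall energy $-\pi ND/2$. We have omitted the energy of each ion with its own images, which is a constant independent of $D$.

Attraction in this model was found in 1984, through simulations by Guldbrand, Jönsson, Wennerström and Linse [3] and through integral equations by Kjellander and Marčelja [5]. It is the accepted mechanism for phenomena such as the condensation of DNA. It cannot be obtained from mean field theory: Neu [9] and Sader and Chan [14] proved that the Poisson–Boltzmann equation gives only repulsion between identical bodies. Rouzina and Bloomfield [13] traced the effect to the lateral correlations between ions. Moreira and Netz [7, 8] then derived, from a formal virial expansion with renormalized divergences, the strong coupling law
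$$P\longrightarrow\frac2d-1\qquad(\Xi\to\infty).$$
Their expansion gives a first correction of order $1/\Xi$. Hatlo and Lue [4] argued that the order is $1/\sqrt\Xi$. Šamaj and Trizac [16], expanding formally around the Wigner crystal, predicted the correction $0.266\,d/\sqrt\Xi$. Exact results are available for analogous models in one dimension [2] and for finite systems in two dimensions [15]. As far as we know, neither the strong coupling law nor the existence of attraction had been proved in three dimensions.

In this paper we prove both. Our main result (Theorem 5.1) is
$$c\,\frac{d}{\sqrt\Xi}\ \le\ P-\Big(\frac2d-1\Big)\ \le\ C\,\frac d{\sqrt\Xi}\qquad(\Xi\ge\pi,\ \ d\le\sqrt\Xi/50),$$
with absolute constants $c,C>0$. The constants do not depend on $L$, so the estimate survives the thermodynamic limit. Theorem 5.3 gives attraction for every $\Xi\ge250$. This threshold is well above the value $\Xi\approx12$ seen in simulations [7], but below the value $\Xi\approx400$ of tetravalent ions at a highly charged surface in water [16].

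These results are proved from scratch. In the last section we use one external result, the universal optimality of $\Lambda$, conjectured by Cohn and Kumar [1] and announced in the preprint [11]. With it we obtain the coefficient of Šamaj and Trizac, and we show that the free energy has its global minimum at $d=2+(1.06\ldots+o(1))/\sqrt\Xi$.

The proofs rest on two ways of averaging the Coulomb potential. The first is to displace one ion parallel to the walls, at random, according to the Poisson kernel. On average this has the same effect as raising by one unit its vertical distance to every other ion, apart from a bounded cost. The ion never leaves the slab, however thin the slab is. The outcome is an exponential moment bound for its neighbours. Averaging one particle and applying Jensen's inequality is the isotropic averaging of Thoma [17], which descends from a separation argument of Lieb (see [12]). What we add is the choice of kernel adapted to the slab.

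The second is to spread every ion over a sphere, following Onsager [10] and Lieb and Narnhofer [6]. The spheres may overlap, and the cost of the overlaps depends only on the heights of the ions. It is about half as large when the ions form two distant layers as when they form a single one. This gives an explicit lower bound for the free energy of distant walls.

Section 2 collects some formulas for $G$ and for the pressure. In Section 3 we estimate the neighbours of an ion, and in Section 4 we bound the free energy. Section 5 contains the main theorems, and Section 6 the exact value of the correction. Two lattice sums are evaluated in the appendix.

## 2 Elementary facts

**Notation.** The letters $c,C$ denote positive absolute constants. We write $\langle\cdot\rangle$ and $\operatorname{Prob}$ for expectation and probability under the Gibbs measure, proportional to $e^{-\Gamma U}$, and $\langle X;\mathcal E\rangle=\langle X1_{\mathcal E}\rangle$. The letter $\mathbb E$ is used for auxiliary random variables. We identify $m\in\mathbb R^2$ with $(m,0)\in\mathbb R^3$.

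We call $\mathcal N_i$ the family of vectors $r_j-r_i+m$, with $j\neq i$ and $m\in L\Lambda$. These join the ion $i$ to all the images of the other ions. We put $\mathcal N=\mathcal N_1$, and in a sum over $\mathcal N_i$ the running vector is always called $r=(x,z)$.

**Formulas 2.1.** By Poisson summation,
$$a)\quad G(r)=\frac1{\sqrt\pi}\int_0^\infty\Big(\sum_{m\in L\Lambda}e^{-\alpha|r+m|^2}-\frac{\pi}{\alpha N}\Big)\frac{d\alpha}{\sqrt\alpha}.$$
Since $|r|^{-1}=\pi^{-1/2}\int_0^\infty e^{-\alpha|r|^2}\alpha^{-1/2}d\alpha$, it follows that
$$b)\quad G(x,z)-G(x,z')=\sum_{m\in L\Lambda}\Big(\frac1{|(x+m,z)|}-\frac1{|(x+m,z')|}\Big).$$
In particular $G$ decreases with $|z|$. In the same way, the second derivatives of $G$ are the sums of those of $|r+m|^{-1}$.

The Poisson kernel $K(y)=\frac1{2\pi}(1+|y|^2)^{-3/2}$ is a probability density on $\mathbb R^2$ with Fourier transform $e^{-|k|}$. Hence
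$$c)\quad\int K(y)\,G(x+y,z)\,dy=G(x,|z|+1)+\frac{2\pi}N .$$

Finally, $-\Delta G=4\pi\sum_{m\in L\Lambda}\delta_m$. So $G$ is superharmonic, and $G(r)-|r|^{-1}$ is harmonic for $|r|<bL$. By scaling, the value of this last function at $0$ is $M/L$ for an absolute constant $M$.

**Observation 2.2.** *The pressure is*
$$P=\frac2d-1+\frac1{\pi D}\Big\langle\sum_{\mathcal N}\frac{z^2}{|r|^3}\Big\rangle .$$

*Proof.* This is the usual virial formula. Substitute $z_i=Dt_i$ in the integral defining $f$, and differentiate with respect to $D$. By 2.1 b),
$$-z\,\partial_zG(r)=\sum_{m\in L\Lambda}\frac{z^2}{|r+m|^3}.$$
The singularities here are at most of order $|r+m|^{-1}$, so we may differentiate under the integral. Using the symmetry between the ions,
$$-f'(D)=\frac1D-\frac{\pi\Gamma}2+\frac\Gamma{2D}\Big\langle\sum_{\mathcal N}\frac{z^2}{|r|^3}\Big\rangle .$$
Now multiply by $2/(\pi\Gamma)$. ∎

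## 3 Estimates for the neighbours of an ion

The following quantity measures how crowded the first ion is:
$$W=\sum_{\mathcal N}\varphi(r),\qquad\varphi(x,z)=\frac1{|(x,z)|}-\frac1{|(x,|z|+1)|}>0 .$$

**Proposition 3.1.** *For all $\Gamma$, $D$ and $L$ we have $\langle e^{\Gamma W}\rangle\le e^{2\pi\Gamma}$.*

*Proof.* Call $U^y$ the energy after replacing $x_1$ by $x_1+y$. By 2.1 c) and b),
$$\int K(y)\,U^y\,dy=U-W+2\pi\frac{N-1}N\le U-W+2\pi .$$
Jensen's inequality gives
$$e^{-\Gamma U}e^{\Gamma(W-2\pi)}\le\int K(y)\,e^{-\Gamma U^y}dy .$$
Integrate over all configurations. The translation of $x_1$ preserves Lebesgue measure on $T$, so the right-hand side integrates to $\int e^{-\Gamma U}$. ∎

**Corollary 3.2.** *Let $B=\sum_{\mathcal N}|r|^{-3}$. Then*
$$B\le4W+(4W)^3,\qquad\operatorname{Prob}(W\ge t)\le e^{-\Gamma(t-2\pi)} .$$
*If $\Gamma\ge1$, then $\langle B^2\rangle\le C$.*

*Proof.* We have $\varphi(r)\ge|r|^{-1}-(|r|^2+1)^{-1/2}$, and therefore
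$$\varphi(r)\ge\frac1{4|r|}\ \text{ for }|r|\le1,\qquad\varphi(r)\ge\frac1{4|r|^3}\ \text{ for }|r|\ge1 .\tag{1}$$
The vectors with $|r|>1$ contribute at most $4W$ to $B$. The others contribute at most $(\sum_{|r|\le1}|r|^{-1})^3\le(4W)^3$. The tail bound is Markov's inequality applied to Proposition 3.1. For $\Gamma\geq1$ it bounds every moment of $W$ by an absolute constant. ∎

We also need an estimate in the opposite direction. It says that neighbouring ions do not sit at the same height.

**Proposition 3.3.** *If $\Gamma\ge1$ and $D\le1/80$, then*
$$\Big\langle\sum_{\mathcal N}\frac{z^2}{|r|^3}\Big\rangle\ge\frac{D^2}{768}.$$

*Proof.* Let $\mathcal F$ be the event that every vector of $\mathcal N$ has $|x|\ge D$ and at least one has $|x|\le2$. It depends only on $x_1,\dots,x_N$.

If some vector has $|x|<D$, then $|r|<1/40$, and (1) gives $W>10$. This has probability at most $e^{2\pi-10}$. Next consider the ions $i$ such that $\mathcal N_i$ has no vector with $|x|\le2$. The unit discs centred at the corresponding points $x_i$ are disjoint in $T$, so there are at most $N/\pi$ such ions. By symmetry,
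$$\operatorname{Prob}(\mathcal F)\ge1-\frac1\pi-e^{2\pi-10}>\frac12 .$$

Fix all coordinates except $z_1$, and suppose that $\mathcal F$ holds. By 2.1 b), the conditional density of $z_1$ on $[0,D]$ is proportional to $e^{\Gamma\Phi}$, where
$$\Phi=\sum_{\mathcal N}\Big(\frac1{|x|}-\frac1{|r|}\Big)=\sum_{\mathcal N}\frac{z^2}{|x||r|(|x|+|r|)} .$$
On $\mathcal F$ we have $|x|\le|r|\le\sqrt2|x|$, so
$$\sum_{\mathcal N}\frac{z^2}{4|x|^3}\le\Phi\le\sum_{\mathcal N}\frac{z^2}{|r|^3}.$$
Since $e^{\Gamma\Phi}$ increases with $\Phi$, the conditional mean of $\Phi$ is at least its mean for uniformly distributed $z_1$. For uniform $z_1$, each $(z_1-z_j)^2$ has mean at least $D^2/12$. Keeping one vector with $|x|\le2$, we find that the conditional mean of $\Phi$ is at least $D^2/384$. ∎

## 4 Bounds for the free energy

We begin with an upper bound, obtained by letting each ion fluctuate around a lattice site. Let $m_1,\dots,m_N$ represent $\Lambda/L\Lambda$, and put
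$$e_L=\frac1N\sum_{i<j}G(m_i-m_j,0).$$

**Proposition 4.1.**

*I) For $\Gamma\ge16$ and all $D$ and $L$,*
$$f(D)\le\Gamma\Big(e_L+\frac{\pi D}2\Big)-\log D+\log\Gamma+C .$$

*II) There is an absolute $L_0$ such that, for $L\ge L_0$ and all $\Gamma$ and $D$,*
$$f(D)\le\Gamma\Big(-1.856+\frac{\pi D}2\Big)-\log D+1.289 .$$

*Proof.* Take a bounded probability density $p$ on $\mathbb R^2$. Let $p_i$ be the density of its image on $T$, translated to $m_i$. Put $\rho=\sum_ip_i$ and $q_i=p_i/\rho$, with $q_i=0$ where $\rho=0$. Since $\sum_iq_i\le1$, the sum of $\prod_iq_{\tau(i)}(x_i)$ over all permutations $\tau$ is at most $1$. As $U$ is symmetric,
$$\frac1{N!}\int e^{-\Gamma U}\ge\int e^{-\Gamma U}\prod_iq_i(x_i)=D^N\,\mathbb E\Big[e^{-\Gamma U}\prod_i\rho(x_i)^{-1}\Big].$$
Here the $x_i$ have densities $p_i$, the $z_i$ are uniform on $[0,D]$, and all are independent.

We apply Jensen's inequality. We use $G(x,z)\le G(x,0)$ and
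$$\frac1N\int_T\rho\log\rho\le\log\Big(\frac1N\int_T\rho^2\Big),$$
which is Jensen's inequality again. The result is
$$f(D)\le\Gamma\Big(e_L(p)+\frac{\pi D}2\Big)-\log D+\log\Big(\frac1N\int_T\rho^2\Big),\tag{2}$$
where
$$e_L(p)=\frac1N\sum_{i<j}\mathbb E\,G(m_i-m_j+\xi,0)$$
and $\xi$ is the difference of two independent variables with density $p$.

I) Let $p$ be uniform on the disc of radius $s=\Gamma^{-1/2}\le1/4$. Then $\frac1N\int_T\rho^2=1/(\pi s^2)$. Since $\xi$ is symmetric and $|\xi|\le2s\le1/2$, Taylor's formula gives
$$e_L(p)\le e_L+Cs^2\sum_{m\in\Lambda\setminus0}|m|^{-3}.$$
Insert this in (2).

II) Let $p$ be the centred Gaussian with variance $s^2$ in each coordinate. Parseval's identity gives $\frac1N\int_T\rho^2=\sum_{k\in\Lambda^*}e^{-s^2|k|^2}$. From the definition of $G$, adding and subtracting the terms $i=j$,
$$e_L(p)=\pi\sum_{k\in\Lambda^*\setminus0}\frac{e^{-s^2|k|^2}}{|k|}-\frac\pi N\sum_{k\in L^{-1}\Lambda^*\setminus0}\frac{e^{-s^2|k|^2}}{|k|}.$$
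The subtracted term is a Riemann sum, and tends to $\sqrt\pi/(4s)$ as $L\to\infty$. We choose $s=1/(2\pi b)$. The appendix shows that then $\lim_Le_L(p)<-1.8567$, and that the last term of (2) is less than $1.289$. ∎

For the lower bound we use spheres of radius $R=0.7$.

**Proposition 4.2.** *There is an absolute $L_0$ such that the following holds for $L\ge L_0$.*

*I) If $D\ge1/2$, every configuration satisfies $U\ge-1.65N$.*

*II) If $D\ge2.8$ and $\Gamma\ge8.92$, then*
$$f(D)\ge-1.448\,\Gamma+\log\frac{\pi\Gamma}2-1.16 .$$

*Proof.* Let $S$ be the uniform probability measure on the sphere of radius $R$ in $\mathbb R^3$, and put $G_R=G*S*S$. By superharmonicity $G_R\le G$. By Newton's theorem and the last remark in 2.1, $G_R(0)=1/R+M/L$.

The vertical projection of $S$ is the uniform density $u$ on $[-R,R]$. So the term $k=0$ in the Fourier series of $G_R$ is $\kappa(z)/N$, where
$$\kappa(z)=-2\pi\,(|\cdot|*u*u)(z)=-2\pi|z|-w(z),\qquad w(z)=\frac{\pi(2R-|z|)_+^3}{6R^2}.$$
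The function $w$ accounts for the overlaps between spheres. The terms $k\ne0$ form a positive definite function on $T\times\mathbb R$, because $e^{-|k||z|}$ is positive definite and the Fourier transform of $S*S$ is nonnegative. Let $\nu=\frac1N\sum_i\delta_{z_i}$. Adding and subtracting the terms $i=j$, we obtain
$$\frac UN\ge\frac12\iint\kappa(z-z')\,d\nu(z)\,d\nu(z')+\frac{\pi D}2-\frac1{2R}-\frac M{2L}.$$

We expand the quadratic form around $\nu_0=\frac12(\delta_0+\delta_D)$. For $z\in[0,D]$,
$$(\kappa*\nu_0)(z)=-\pi D-\tfrac12\big(w(z)+w(D-z)\big).$$
Let $Q(y)$ be the mass that the neutral measure $(\nu-\nu_0)*u$ gives to $(-\infty,y]$. Integration by parts shows that
$$\frac12\iint\kappa(z-z')\,d(\nu-\nu_0)(z)\,d(\nu-\nu_0)(z')=2\pi\int Q^2 .$$
Define
$$\psi(z)=\tfrac12\big(w(0)+w(D)-w(z)-w(D-z)\big).$$
Since $w$ is convex on $[0,\infty)$, we have $\psi\ge0$ on $[0,D]$. Collecting terms,
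$$\frac UN\ge-\frac1{2R}-\frac{w(0)}4-\frac M{2L}-\frac{w(D)}4+\int\psi\,d\nu+2\pi\int Q^2 .$$
Now $\frac1{2R}+\frac{w(0)}4=\frac1{2R}+\frac{\pi R}3<1.4474$. Thus, for $L$ large,
$$\frac UN\ge-1.448-\frac{w(D)}4+\int\psi\,d\nu+2\pi\int Q^2 .\tag{3}$$

I) Drop the two integrals in (3), and use $w(D)/4\le w(1/2)/4<0.195$.

II) Here $D\ge4R$, so $w(D)=0$. The function $\psi$ is bounded, and we need the term $\int Q^2$ to keep the ions near the walls when $D$ is large. Define
$$\chi(y)=\log\frac{\min(y,D-y)}R\quad\text{for }R\le y\le D-R,$$
and $\chi=0$ elsewhere. It vanishes on the support of $\nu_0*u$, and $\int(\chi')^2\le2/R$. Therefore
$$2\int\chi*u\,d\nu=-2\int Q\chi'\le2\pi\Gamma\int Q^2+\frac1{\pi\Gamma R}.$$
Together with (3), this gives
$$\Gamma U\ge-N\Big(1.448\,\Gamma+\frac1{\pi\Gamma R}\Big)+\sum_i(\Gamma\psi+2\chi*u)(z_i).$$
The integral defining $f$ now factorizes. Since $N^N/N!\le e^N$,
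$$f(D)\ge-1.448\,\Gamma-\frac1{\pi\Gamma R}-1-\log I,\qquad I=2\int_0^{D/2}e^{-\Gamma\psi-2\chi*u}\,dz .\tag{4}$$

It remains to bound $I$. Put $\lambda=2\pi R\Gamma/3>13.07$. On $[0,D/2]$ we have $\Gamma\psi(z)=\lambda v(z)$, where $v(z)=1-(1-z/2R)_+^3$. We divide this interval into two regions.

*Region 1: $0\le z\le2R$.* The power series $1-(1-t)^{1/3}=t/3+t^2/9+\cdots$ has positive coefficients with sum $1$. Hence, for every $t\ge0$, the part of this region where $v\le t$ has length at most $2R(t/3+t^2/9+5t^3/9)$. Using $\chi\geq 0$, the contribution of the region to the integral is at most
$$2R\int_0^\infty\lambda e^{-\lambda t}\Big(\frac t3+\frac{t^2}9+\frac{5t^3}9\Big)dt=\frac1{\pi\Gamma}\Big(1+\frac2{3\lambda}+\frac{10}{\lambda^2}\Big).$$

*Region 2: $2R\le z\le D/2$.* Here $v=1$ and $\chi*u(z)\ge\log((z-R)/R)$. The contribution is at most
$$Re^{-\lambda}=\frac1{\pi\Gamma}\cdot\frac{3\lambda}2e^{-\lambda}.$$

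Adding the two, $I\le1.11\cdot2/(\pi\Gamma)$. Since $1/(\pi\Gamma R)<0.052$ and $\log1.11<0.105$, the claim follows from (4). ∎

## 5 Attraction between the walls

**Theorem 5.1.** *There are absolute constants $c,C>0$ such that, for all $\Xi\ge\pi$, $L\ge2$ and $d>0$,*
$$0\le P-\Big(\frac2d-1\Big)\le C\frac d{\sqrt\Xi}.$$
*If $d\le\sqrt\Xi/50$, then also*
$$P-\Big(\frac2d-1\Big)\ge c\frac d{\sqrt\Xi}.$$

*Proof.* Recall that $D=d/\sqrt{\pi\Xi}$, and that $\Xi\ge\pi$ means $\Gamma\ge1$. By Observation 2.2, the quantity to be estimated is
$$\frac1{\pi D}\Big\langle\sum_{\mathcal N}\frac{z^2}{|r|^3}\Big\rangle .$$
It is nonnegative. Since $|z|\le D$, it is at most $D\langle B\rangle/\pi$, and Corollary 3.2 gives the upper bound. If $d\le\sqrt\Xi/50$, then $D\le1/80$, and Proposition 3.3 gives the lower bound. ∎

**Corollary 5.2.** *There are absolute constants $c_1,C_1>0$ such that, for $\Xi$ large and every $L\ge2$,*
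$$P>0\ \text{ for }d<2,\qquad P<0\ \text{ for }\ 2+\frac{C_1}{\sqrt\Xi}\le d\le c_1\sqrt\Xi .$$
*In the range $d\le\sqrt\Xi/50$, the minimum of $P+1$ is of exact order $\Xi^{-1/4}$, and it is attained only at distances of exact order $\Xi^{1/4}$.*

*Proof.* The function $2/d-1+Cd/\sqrt\Xi$ is convex in $d$. With $C_1=17C$ and $c_1=1/(4C)$, it is negative at both ends of the stated interval when $\Xi$ is large. For the last assertion, Theorem 5.1 shows that $P+1$ is comparable to $1/d+d/\sqrt\Xi$ in that range. ∎

The scale $\Xi^{1/4}$ of strongest attraction agrees with the prediction in [16]. The next result gives an explicit value of the coupling.

**Theorem 5.3.** *There is an absolute $L_0$ with the following property. If $\Xi\ge250$, $L\ge L_0$ and $d\ge5\sqrt\Xi$, then*
$$f(D)-f\Big(\frac2{\pi\Gamma}\Big)\ge0.408\,\Gamma-3.45>0.18 .$$
*Thus, moving the walls from reduced distance $2$ to any reduced distance beyond $5\sqrt\Xi$ costs more than $0.18\,k_BT$ per ion. In particular, $P$ is negative somewhere in $2<d<5\sqrt\Xi$.*

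*Proof.* The hypotheses give $\Gamma>8.92$ and $D>2.8$. By Proposition 4.1 II),
$$f\Big(\frac2{\pi\Gamma}\Big)\le-1.856\,\Gamma+\log\frac{\pi\Gamma}2+2.289 .$$
Subtract this from the bound of Proposition 4.2 II). The difference of free energies equals $-\frac12\int_2^dP(t)\,dt$, which proves the last assertion. ∎

## 6 The first correction and the equilibrium distance

This section, and only this one, depends on the following statement. It is the case of periodic sets and Gaussian potentials of the main theorem of [11].

**Theorem 6.1** (OpenAI [11]). *Let $X\subset\mathbb R^2$ be a periodic set of density one, and let $\alpha>0$. The average over $y\in X$ of $\sum_{y'\in X\setminus y}e^{-\alpha|y-y'|^2}$ is at least*
$$\theta_\alpha=\sum_{m\in\Lambda\setminus0}e^{-\alpha|m|^2}.$$

Define
$$\zeta=\sum_{m\in\Lambda\setminus0}|m|^{-3}=11.034\ldots\,b^{-3}=8.89\ldots,\qquad\gamma=\frac{\zeta}{6\pi^{3/2}}=0.266\ldots$$
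The value of this classical lattice sum can be found in [16], and $\gamma$ is the coefficient in formulas (16)–(17) of that paper.

**Theorem 6.2.**

*I) If $\Xi\to\infty$, $L\to\infty$ and $d/\Xi^{1/4}\to0$, then*
$$P=\frac2d-1+(\gamma+o(1))\frac d{\sqrt\Xi}.$$

*II) For $\Xi$ and $L$ large, $f$ attains its minimum over $0<D<\infty$. As $\Xi,L\to\infty$, every minimizer satisfies*
$$d=2+\frac{4\gamma+o(1)}{\sqrt\Xi}.$$

*Proof.* The points $x_i$ are almost surely distinct, and they define a periodic planar set of density one. By Theorem 6.1,
$$\Theta_\alpha:=\frac1N\sum_i\sum_{\mathcal N_i}e^{-\alpha|x|^2}+\sum_{m\in L\Lambda\setminus0}e^{-\alpha|m|^2}\ \ge\ \theta_\alpha .$$
We have $G(r_i-r_j)\ge G(x_i-x_j,D)$. Formula 2.1 b) and the bound $|m|^{-1}-(|m|^2+D^2)^{-1/2}\le D^2/(2|m|^3)$ give
$$\frac1N\sum_{i<j}G(m_i-m_j,D)\ge e_L-\frac{\zeta D^2}4 .$$
Comparing the points $x_i$ with the points $m_i$ by means of 2.1 a), we obtain
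$$\frac UN\ge e_L+\frac{\pi D}2-\frac{\zeta D^2}4+\frac1{2\sqrt\pi}\int_0^\infty e^{-\alpha D^2}(\Theta_\alpha-\theta_\alpha)\frac{d\alpha}{\sqrt\alpha}.\tag{5}$$

I) The hypotheses say that $\Gamma\to\infty$ and $\Gamma D^2\to0$. In particular $D\to0$. By Observation 2.2 we must prove that
$$\Big\langle\sum_{\mathcal N}\frac{z^2}{D^2|r|^3}\Big\rangle\longrightarrow\frac\zeta6 .\tag{6}$$

*Step 1: the heights.* Put $A_i=\sum_{\mathcal N_i}|x|^{-3}$. If $W\le7$, Corollary 3.2 bounds $B$ by an absolute constant, so every $|r|$ in $\mathcal N$ is bounded below. For small $D$ this implies $|x|\ge|r|/2$, and so $A_1\le A$ for an absolute constant $A$.

Let $\mathcal E_i$ be the event $A_i\le A$. It depends only on $x_1,\dots,x_N$. Since $7>2\pi$, Corollary 3.2 gives $\operatorname{Prob}(\mathcal E_1^c)\to0$. By the Cauchy–Schwarz inequality,
$$\langle B;\mathcal E_1^c\rangle\to0 .\tag{7}$$
Each vector of $\mathcal N$ points to an image of some ion $j$. By (7) and the symmetry between $1$ and $j$, the vectors for which $\mathcal E_1$ or $\mathcal E_j$ fails contribute $o(1)$ to $\langle B\rangle$. Moreover, on $\mathcal E_1$ we have $|r|^{-3}=(1+O(D^2))|x|^{-3}$.

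Suppose that $\mathcal E_1$ and $\mathcal E_j$ hold, and fix all coordinates except $z_1$ and $z_j$. By 2.1 b), the oscillation of $\Gamma U$ over $(z_1,z_j)\in[0,D]^2$ is at most
$$\tfrac12\Gamma D^2(A_1+A_j)\le A\,\Gamma D^2\to0 .$$
So the conditional mean of $(z_1-z_j)^2/D^2$ tends, uniformly, to its value $1/6$ for independent uniform heights. Therefore the left-hand side of (6) equals
$$\tfrac16\langle A_1;\mathcal E_1\rangle+o(1).$$

*Step 2: the lateral positions.* Jensen's inequality applied to $\langle e^{\Gamma U}\rangle$ gives $\Gamma\langle U\rangle/N\le f(D)+1+\log D$. Hence, by Proposition 4.1 I),
$$\frac{\langle U\rangle}N\le e_L+\frac{\pi D}2+\frac{\log\Gamma+C}\Gamma .$$
Comparing with (5), we see that the expectation of the integral in (5) tends to $0$. Its integrand is nonnegative. So, for each fixed $\beta>0$,
$$\int_0^\beta\sqrt\alpha\,\big(\langle\Theta_\alpha\rangle-\theta_\alpha\big)\,d\alpha\to0 .$$
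Define
$$g_\beta(x)=\frac2{\sqrt\pi}\int_0^\beta\sqrt\alpha\,e^{-\alpha|x|^2}d\alpha\le|x|^{-3}.$$
The sum of $g_\beta$ over $L\Lambda\setminus0$ is at most $\zeta/L^3$. We conclude that
$$\Big\langle\sum_{\mathcal N}g_\beta(x)\Big\rangle\longrightarrow\sum_{m\in\Lambda\setminus0}g_\beta(m).$$

For $D\le1$ we have $g_\beta(x)\le C_\beta(1+|x|)^{-3}\le C_\beta|r|^{-3}$, where $C_\beta$ depends only on $\beta$. By (7), the limit above does not change if we restrict the expectation to $\mathcal E_1$. On $\mathcal E_1$ every vector has $|x|\ge A^{-1/3}$, and in that range $|x|^3g_\beta(x)\to1$ uniformly as $\beta\to\infty$. Letting $\beta\to\infty$, we get $\langle A_1;\mathcal E_1\rangle\to\zeta$. This proves (6).

II) Let $D_1=2/(\pi\Gamma)$ and $c_2=\min(c_1/\sqrt\pi,1/2)$, with $c_1$ from Corollary 5.2. The two parts of Proposition 4.1 give
$$f(D_1)\le\Gamma\min(e_L,-1.856)+C\log\Gamma .$$
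On the other hand, an almost everywhere bound $U\ge aN$ implies $f(D)\ge\Gamma a-1-\log D$. We check that $f(D)>f(D_1)$ for all $D\ge c_2$, provided $\Gamma$ and $L$ are large.

- For $c_2\le D\le1/2$, inequality (5) and $\zeta<9$ give $U/N\ge e_L+0.4\,c_2$.
- For $1/2\le D\le2.8$, Proposition 4.2 I) gives $U/N\ge-1.65$.
- For $D\ge2.8$, we use Proposition 4.2 II).

In each case $f(D)-f(D_1)\ge c\Gamma-C\log\Gamma>0$.

By Corollary 5.2, $f$ is strictly decreasing for $d<2$, and strictly increasing from $d=2+C_1/\sqrt\Xi$ up to $D=c_2$. So the minimum is attained, and every minimizer is a zero of $P$ with $2\le d\le2+C_1/\sqrt\Xi$. At such a point, part I) gives $d-2=(\gamma+o(1))\,d^2/\sqrt\Xi$. ∎

**Appendix.** We verify the two numerical bounds used in Proposition 4.1 II).

The lattice $\Lambda^*$ is triangular with spacing $2\pi b$, where $b=1.07457\ldots$ For $s=1/(2\pi b)$, the values of $s^2|k|^2$ are the integers $n=i^2+ij+j^2$. Let $a_n$ be the number of representations of $n$ in this form. For $1\le n<12$, the nonzero values are
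$$a_1=a_3=a_4=a_9=6,\qquad a_7=12 .$$
In general $a_n$ is at most six times the number of divisors of $n$, so $a_n\le6n$. Also $\sum_{n\ge12}6ne^{-n}<0.00074$. Adding the five explicit terms and this bound for the rest,
$$\sum_{n\ge1}a_ne^{-n}<2.6284,\qquad\sum_{n\ge1}\frac{a_ne^{-n}}{\sqrt n}<2.4393 .$$
The first inequality gives $\log\sum_{k\in\Lambda^*}e^{-s^2|k|^2}<\log3.6284<1.289$. The second gives
$$\lim_{L\to\infty}e_L(p)=\frac1{2b}\sum_{n\ge1}\frac{a_ne^{-n}}{\sqrt n}-\frac{\pi^{3/2}b}2<1.13502-2.99177<-1.8567 .$$
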